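\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
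\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Hodge isometries and integral cycles]{Hodge isometries between two $K3$ surfaces and cycles with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi\colon H^2(S,\QQ)\to H^2(S',\QQ)$ be a Hodge isometry of degree $n$ between projective $K3$ surfaces. We prove that $n\varphi$ is induced by an algebraic cycle with integer coefficients, up to a factor $2$ in one explicit case. If $\varphi$ is defined over a subring $R\subset\QQ$, it comes from an isomorphism of Chow motives with coefficients in $R$. We also prove the integral Hodge conjecture for $S\times S'$ when $D^b(S,\alpha)\simeq D^b(S',\alpha')$, the Brauer class $\alpha$ has odd order, and the transcendental Hodge structure of $S$ has only scalar endomorphisms.
\end{abstract}
\maketitle
\sloppy
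\tableofcontents

\section{Introduction}

All $K3$ surfaces in this paper are complex and projective. For such a surface $S$ the group $H^2(S,\ZZ)$ is an even unimodular lattice of signature $(3,19)$. The orthogonal complement of $\NS(S)$ in it is the transcendental lattice $T(S)$.

By Poincar\'e duality, a homomorphism of Hodge structures $\varphi\colon H^2(S,\QQ)\to H^2(S',\QQ)$ is the same as a Hodge class
$$Z_\varphi\in H^2(S,\QQ)\otimes H^2(S',\QQ)\subset H^4(S\times S',\QQ).$$
Given a subring $R\subset\QQ$, we call a cohomology class {\it $R$-algebraic} if it is an $R$-linear combination of classes of subvarieties. The Torelli theorem \cite{PS} implies that $Z_\varphi$ is $\ZZ$-algebraic when $\varphi$ is an isometry of the integral lattices. Answering a question of Shafarevich \cite{Shaf}, Buskin \cite{Bus} proved that $Z_\varphi$ is $\QQ$-algebraic for every rational Hodge isometry. We strengthen Buskin's theorem to a statement about cycles with integer coefficients.

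For a rational Hodge isometry $\varphi$ consider the finite group
$$G_\varphi=H^2(S,\ZZ)\big/\bigl(H^2(S,\ZZ)\cap\varphi^{-1}H^2(S',\ZZ)\bigr),$$
and call its order the {\it degree} of $\varphi$. Put $\epsilon(\varphi)=2$ if the $2$-primary part of $G_\varphi$ is cyclic and nonzero, and $\epsilon(\varphi)=1$ otherwise.

\begin{thm}\label{main}
Let $\varphi\colon H^2(S,\QQ)\to H^2(S',\QQ)$ be a Hodge isometry of degree $n$ between $K3$ surfaces. Then the class $\epsilon(\varphi)\,n\,Z_\varphi$ is $\ZZ$-algebraic.
\end{thm}

The least positive integer $m$ for which $mZ_\varphi$ is an integral cohomology class is the exponent of $G_\varphi$. So Theorem \ref{main} is optimal when $G_\varphi$ is cyclic of odd order, for instance when $n$ is odd and squarefree.

The next theorem determines, for every $\varphi$, the ring of coefficients needed to represent $Z_\varphi$ itself. It also lifts the result to rational equivalence.

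\begin{thm}\label{motives}
Let $R\subset\QQ$ be any subring. Every Hodge isometry $\varphi\colon H^2(S,R)\to H^2(S',R)$ is induced by an isomorphism between the Chow motives of $S$ and $S'$ with coefficients in $R$. In particular, $Z_\varphi$ is $R$-algebraic.
\end{thm}

For twisted Fourier--Mukai partners we can work with the transcendental lattices alone. This gives the optimal multiple, up to a factor $2$ in one case. We write $v_p$ for the $p$-adic valuation.

\begin{thm}\label{partners}
Let $\varphi\colon T(S)_\QQ\to T(S')_\QQ$ be a Hodge isometry and put $T_0=T(S)\cap\varphi^{-1}T(S')$. Suppose that $T(S)/T_0$ and $T(S')/\varphi(T_0)$ are cyclic, of orders $a$ and $b$. Let $Z\in H^4(S\times S',\ZZ)$ be a Hodge class which acts on $T(S)_\QQ$ as a rational multiple of $\varphi$. Then $2Z$ is $\ZZ$-algebraic. So is $Z$, except possibly when $v_2(a)=v_2(b)>0$.
\end{thm}

\begin{cor}\label{IHC}
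Suppose that there is a Fourier--Mukai equivalence $D^b(S,\alpha)\simeq D^b(S',\alpha')$ and that $\End_{\rm Hdg}(T(S)_\QQ)=\QQ$. Then the $\ZZ$-algebraic classes have index at most $2$ in the group of integral Hodge classes on $S\times S'$. If $\alpha$ or $\alpha'$ has odd order, the integral Hodge conjecture holds for $S\times S'$.
\end{cor}

These results are proved in Section \ref{proofs}.

The rational theory goes back to Mukai \cite{Muk} and Nikulin \cite{Nik}, who treated Picard numbers at least $11$ and at least $5$ respectively. After Buskin's work, Huybrechts \cite{Huy} gave a proof by twisted derived equivalences and obtained the case $R=\QQ$ of Theorem \ref{motives}. Fu and Vial \cite{FV} showed that the isomorphism of rational motives can be chosen to respect the product and the duality. Markman \cite{Mar} extended Buskin's theorem to varieties of $K3^{[n]}$-type, and Hodge similarities were studied in \cite{Var,FF}. The recent preprint \cite{OAI} announces the rational Hodge conjecture for all products of $K3$ surfaces; we do not use it.

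All these results concern cycles with rational coefficients. The integral statement does not follow formally, even though $S\times S'$ has torsion-free cohomology: the integral Hodge conjecture fails already for abelian fourfolds \cite{EGS}. Two earlier works come closest to integral statements. When $G_\varphi$ is cyclic, the $\ZZ$-algebraicity of $2nZ_\varphi$ can be read off from the second Chern class of the Azumaya algebra in \cite{Bus}, although it is not stated there. Also, prime-to-$p$ derived isogenies, defined by the integrality of their action on cohomology, were studied by Bragg and Yang \cite{BY}; see \cite{LZ} for abelian surfaces.

We keep Buskin's reduction to cyclic isometries and Huybrechts' use of twisted equivalences, and we work with one prime $p$ at a time. The proof has four ingredients.

1) Modulo products of cycles, $\ch_2$ of a twisted kernel is multiplicative under convolution, and it is an integral cycle when the twist is trivial (Section \ref{kernels}).

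2) An isometry factors into isometries which are cyclic at $p$, in such a way that the $p$-parts of the degrees multiply (Lemma \ref{divisors}).

3) An isometry which is cyclic at $p$ is induced, up to a unit at $p$, by a kernel whose twist has the smallest possible order (Proposition \ref{cyclic}).

4) A $p$-th exterior or symmetric power divides the orders of the Brauer classes on {\it both} surfaces by $p$, while it multiplies the correspondence by only one factor $p$. There is one exception, at $p=2$, which is detected by a topological congruence (Proposition \ref{untwist}).

We also obtain an integral form of Buskin's corollary on complex multiplication.

\begin{cor}\label{CM}
Suppose that $K=\End_{\rm Hdg}(T(S)_\QQ)$ is a CM-field. Let $D$ be the discriminant of the order $O\subset K$ formed by those $x$ for which $x$ and $\bar x$ preserve $T(S)$. Then every integral Hodge class on $S\times S$ is $\ZZ[\frac1{6D}]$-algebraic.
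\end{cor}

The best possible form of Theorem \ref{main} would say that $mZ_\varphi$ is $\ZZ$-algebraic whenever it is an integral class. We neither prove nor disprove this. The first cases left open are $2Z_\varphi$ for $G_\varphi\cong\ZZ/2$ and $pZ_\varphi$ for $G_\varphi\cong(\ZZ/p)^2$.

\section{Twisted kernels: known results and a reformulation}\label{kernels}

In this section we state the results on twisted sheaves that we need, in a form which keeps track of the coefficients of cycles.

\subsection{Correspondences modulo products}
A class in $\CH^2(S\times S')_\QQ$ is {\it decomposable} if it is a linear combination of cycles $x\times S'$, $D\times D'$ and $S\times x'$, where $x,x'$ are points and $D,D'$ are divisors. Every divisor class on $S\times S'$ is a sum of pull-backs from the factors, so the product of two divisor classes is decomposable. Let $C(S,S')$ be the quotient of $\CH^2(S\times S')_\QQ$ by the decomposable classes, and let
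$$C_R(S,S')\subset C(S,S')$$
be the image of $\CH^2(S\times S')\otimes R$.

The composition of any correspondence with an external product of cycles is an external product. Hence composition and transposition $\gamma\mapsto\gamma^t$ are defined on the groups $C(S,S')$. Decomposable classes act as zero on $T(S)$, so each $\gamma\in C(S,S')$ induces a map $\gamma_*\colon T(S)_\QQ\to T(S')_\QQ$.

\begin{defi}
An {\it orthogonal lift} of a Hodge isometry $\varphi\colon T(S)_\QQ\to T(S')_\QQ$ is an element $\gamma\in C(S,S')$ with $\gamma_*=\varphi$, $\gamma^t\gamma=1$ and $\gamma\gamma^t=1$.
\end{defi}

Fix a point $o\in S$. Then $\pi=\Delta-o\times S-S\times o$ is an idempotent in $\CH^2(S\times S)$ which induces the projection onto $H^2(S)$. Define $o'$ and $\pi'$ in the same way for $S'$.

\begin{lem}\label{saturation}
Let $Z\in H^4(S\times S',R)$ be a Hodge class. Suppose that it acts on $T(S)_\QQ$ as $\gamma_*$ for some $\gamma\in C_R(S,S')$. Then $Z$ is $R$-algebraic. If $Z\in H^2(S,R)\otimes H^2(S',R)$, then $Z$ is the class of a representative $\Gamma\in\CH^2(S\times S')\otimes R$ of $\gamma$ with $\Gamma=\pi'\Gamma\pi$.
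\end{lem}

\begin{proof}
The K\"unneth components of $Z$ of types $(4,0)$ and $(0,4)$ are $R$-multiples of $[o\times S']$ and $[S\times o']$. So it suffices to prove the second assertion. Choose a representative $\Gamma_0$ of $\gamma$ with coefficients in $R$. The Hodge class $Z-[\pi'\Gamma_0\pi]$ acts as zero on $T(S)$, so it lies in $\NS(S)\otimes\NS(S')\otimes\QQ$. Since $\NS(S)\otimes\NS(S')$ is a direct summand of $H^2(S,\ZZ)\otimes H^2(S',\ZZ)$, this class is an $R$-linear combination of classes $[D\times D']$. Add that combination to $\pi'\Gamma_0\pi$.
\end{proof}

For an integral class $Z$, the integers $c$ such that $cZ$ is $\ZZ$-algebraic form an ideal. Therefore $Z$ is $R$-algebraic as soon as it is $\Zp$-algebraic for every prime $p$ which is not invertible in $R$.

\subsection{The class of a kernel}
We write Brauer groups additively and identify $\Br(S)$ with $\Hom(T(S),\QQ/\ZZ)$, see \cite[Ch. 18]{K3}. A class $B\in H^2(S,\QQ)$ gives the Brauer class $\alpha_B\colon t\mapsto(B,t)\bmod\ZZ$, and every Brauer class has this form. The kernel of $\alpha$ is denoted by $T(S,\alpha)$.

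\begin{thm}[de Jong \cite{dJ}]\label{dejong}
For every $\alpha\in\Br(S)$ there is a locally free $\alpha$-twisted sheaf on $S$ of rank $\ord(\alpha)$.
\end{thm}

De Jong's theorem gives such a sheaf at the generic point. A reflexive extension of it is locally free, since $S$ is a smooth surface.

A {\it kernel of type $(\alpha,\alpha')$} is an element of the Grothendieck group of coherent sheaves on $S\times S'$ twisted by $-{\rm pr}_S^*\alpha+{\rm pr}_{S'}^*\alpha'$. We use the Chern character of \cite[\S2.1]{Huy}. Brauer classes are represented by cocycles with values in the $N$-th roots of unity, for some $N$, and for locally free $\E$ one puts
$$\ch(\E)=\ch(\E^{\otimes N})^{1/N}\in\CH^*(S\times S')_\QQ.$$
This character is additive and multiplicative, and it satisfies the Grothendieck--Riemann--Roch formula. A change of cocycle is effected by tensoring with a twisted line bundle, so it multiplies $\ch$ by the exponential of a rational divisor class. Consequently
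$$\tau(\E):=\ch_2(\E)\in C(S,S')$$
is unaffected by such changes. For a kernel of type $(0,0)$ we have
\begin{equation}\label{integral}
\tau(\E)=-c_2(\E)\in C_\ZZ(S,S').
\end{equation}
The sheaf $\OO_\Delta$ is a kernel of type $(\alpha,\alpha)$ for every $\alpha$, and $\tau(\OO_\Delta)=1$.

\begin{lem}\label{rules}
Let $\E$ be a kernel of type $(\alpha,\alpha')$ on $S\times S'$.
\begin{enumerate}
\item For any $\beta\in\Br(S)$ and $\beta'\in\Br(S')$ there is a kernel $\E'$ of type $(\beta,\beta')$ with $\tau(\E')=\ord(\beta-\alpha)\ord(\beta'-\alpha')\,\tau(\E)$.
\item If $\F$ has type $(\alpha',\alpha'')$ on $S'\times S''$, then the convolution $\F\circ\E$ has type $(\alpha,\alpha'')$, and $\tau(\F\circ\E)=\tau(\F)\tau(\E)$.
\item There is a locally free sheaf $\E'$ of positive rank and of type $(\alpha,\alpha')$ with $\tau(\E')=\tau(\E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\tau(\E\otimes\F)=\rk(\F)\tau(\E)+\rk(\E)\tau(\F)$, and $\tau$ vanishes on external products. Take $\E'=\E\otimes(V^\vee\boxtimes V')$, where $V$ and $V'$ are given by Theorem \ref{dejong} for $\beta-\alpha$ and $\beta'-\alpha'$.

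(2) Let $w_i(\E)$ be the component of codimension $i$ of the Mukai vector $\ch(\E)\sqrt{{\rm td}_{S\times S'}}$. The image of $w_2(\E)$ in $C(S,S')$ is $\tau(\E)$. By Grothendieck--Riemann--Roch,
$$w_2(\F\circ\E)=\sum_{i+j=4}w_j(\F)\circ w_i(\E).$$
If $i\neq2$, one of the two factors has codimension at most $1$ and is therefore a sum of external products. So all terms with $i\ne2$ are decomposable.

(3) Write $\E=[\E_1]-[\E_2]$ with $\E_1,\E_2$ locally free. Let $\mathcal P$ be a nonzero locally free external product of type $(\alpha,\alpha')$. After tensoring $\mathcal P$ with a sufficiently negative line bundle, the untwisted sheaf $\mathcal P^\vee\otimes\E_2$ is globally generated. We obtain an exact sequence $0\to\mathcal K\to\mathcal P^{\oplus k}\to\E_2\to0$ with $\mathcal K$ locally free. Take $\E'=\E_1\oplus\mathcal K\oplus\mathcal P$.
\end{proof}

\subsection{The twisted derived Torelli theorem}
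Let $\tH(S,\QQ)$ be $H^*(S,\QQ)$ with the Mukai pairing
$$\bigl((r,c,s),(r',c',s')\bigr)=(c,c')-rs'-r's$$
and with the weight two Hodge structure whose $(2,0)$-part is spanned by a holomorphic form $\sigma$. Its positive four-dimensional subspaces carry a natural orientation, given by ${\rm Re}\,\sigma$, ${\rm Im}\,\sigma$, $(1,0,-1)$ and an ample class. For $B\in H^2(S,\QQ)$, multiplication by $\exp(B)$ is an orientation preserving isometry. Put
$$M(S,B)=\exp(-B)\,\tH(S,\ZZ)\subset\tH(S,\QQ).$$
This is an even unimodular lattice, and $M(S,B)\cap T(S)_\QQ=T(S,\alpha_B)$.

Multiplication by $\exp(B)$ identifies $M(S,B)$ with the twisted Hodge structure $\tH(S,B,\ZZ)$ of \cite{HS1}. For the cocycles obtained by exponentiating cocycles of $B$ and $B'$, the twisted Chern character used in \cite{HS1,HS2} is $\exp(B'-B)\ch(\E)$; see \cite[\S1.3]{Huy}. Here we omit the pull-backs to $S\times S'$. With these identifications the theorem of Huybrechts and Stellari, which rests on Yoshioka's work \cite{Yos}, reads as follows.

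\begin{thm}[{\cite[Thm. 0.1]{HS2}}]\label{torelli}
Let $g\colon\tH(S,\QQ)\to\tH(S',\QQ)$ be an orientation preserving Hodge isometry with $gM(S,B)=M(S',B')$. Then there is a Fourier--Mukai equivalence $D^b(S,\alpha_B)\simeq D^b(S',\alpha_{B'})$ with a kernel $\E$ whose Mukai vector induces $g$.
\end{thm}

In this situation $\tau(\E)$ is an orthogonal lift of $g|_{T(S)_\QQ}$. Indeed, it acts on $T(S)_\QQ$ as $g$ for reasons of degree. The kernel of the inverse equivalence is the transpose of $\E^\vee[2]$, whose class is $\tau(\E)^t$, so Lemma \ref{rules}(2) gives the orthogonality. Compare \cite{Huy,FV}.

\section{Pairs of unimodular lattices}\label{lattices}

We need three facts about lattices over local rings. The first two belong to the classical theory of Eichler \cite{Eich}. We include proofs in the form that we use; they are valid at the prime $2$.

\begin{lem}\label{divisors}
Let $\Lambda,\Lambda'$ be even unimodular $\ZZ_p$-lattices spanning the same quadratic space. There are orthogonal decompositions
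$$\Lambda=P_1\oplus\dots\oplus P_k\oplus L,\qquad\Lambda'=P'_1\oplus\dots\oplus P'_k\oplus L$$
and integers $s_1\geqslant\dots\geqslant s_k\geqslant1$ such that $P_i$ and $P_i'$ span the same plane and
$$P_i/(P_i\cap P_i')\cong P'_i/(P_i\cap P_i')\cong\ZZ/p^{s_i}.$$
\end{lem}

\begin{proof}
Let $s\geqslant0$ be minimal with $p^s\Lambda'\subset\Lambda$. If $s=0$, then $\Lambda=\Lambda'$. Otherwise, by unimodularity, the pairings between $\Lambda$ and $\Lambda'$ generate $p^{-s}\ZZ_p$, and $p^s\Lambda\subset\Lambda'$. Choose $x\in\Lambda$ and $y\in\Lambda'$ with $(x,y)=p^{-s}$. The sublattices
$$P_1=\langle x,p^sy\rangle\subset\Lambda,\qquad P_1'=\langle p^sx,y\rangle\subset\Lambda'$$
have determinant $p^{2s}(x,x)(y,y)-1$, which is a unit. Hence they split off orthogonally. Their intersection is $\langle p^sx,p^sy\rangle$. Put $s_1=s$ and apply induction to the orthogonal complements.
\end{proof}

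Now let $\Lambda$ be a nonzero even unimodular $\ZZ_\ell$-lattice and put $H=\Lambda\otimes\QQ_\ell$. Equip $W=\QQ_\ell\oplus H\oplus\QQ_\ell$ with the Mukai pairing, and put
$$e=(0,0,1),\qquad f=(1,0,0),\qquad M_0=\ZZ_\ell\oplus\Lambda\oplus\ZZ_\ell.$$
For $x\in H$ and $u\in\QQ_\ell^*$ we have the isometries
\begin{align*}
U_e(x)(r,c,s)&=\bigl(r,\ c+rx,\ s+(c,x)+\tfrac r2(x,x)\bigr),\\
U_f(x)(r,c,s)&=\bigl(r+(c,x)+\tfrac s2(x,x),\ c+sx,\ s\bigr),\\
h(u)(r,c,s)&=(ur,\ c,\ u^{-1}s).
\end{align*}
Thus $U_e(x)$ is multiplication by $\exp(x)$. It fixes $e$, acts trivially on $e^\perp/\QQ_\ell e$, and satisfies
\begin{equation}\label{conj}
h(u)^{-1}U_e(x)h(u)=U_e(ux).
\end{equation}
Let $\Omega_\ell$ be the group generated by all $U_e(x)$ and $U_f(x)$.

\begin{lem}\label{transvections}
Every even unimodular lattice spanning $W$ lies in the $\Omega_\ell$-orbit of $M_0$ or of $h(\ell)M_0$.
\end{lem}

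\begin{proof}
Let $\omega$ be the isometry which exchanges $e$ and $f$ and fixes $H$ pointwise. Both $\omega$ and $h(u)$ normalize $\Omega_\ell$, so the products $w\,h(u)\,\omega^i$ with $w\in\Omega_\ell$ form a group $G$. Let $x\in H$ have $\nu=(x,x)/2\ne0$, and let $r_x$ be the reflection in $x$. Evaluating both sides on $e$, $f$, $x$ and $H\cap x^\perp$, we find
$$U_f(-x/\nu)\,U_e(x)\,U_f(-x/\nu)=r_x\,h(1/\nu)\,\omega.$$
The product of these identities for $x$ and for $\ell x$ shows that $h(\ell^2)\in\Omega_\ell$. The identity also shows that $G$ contains $O(H)$, by the Cartan--Dieudonn\'e theorem. So $G$ contains the stabilizer of the line $\QQ_\ell e$, which is generated by $O(H)$, the $U_e(x)$ and the $h(u)$.

Any nonzero isotropic vector is moved by a suitable $U_e(x)$ to a vector $(r,c,s)$ with $s\neq0$, and that vector equals $s\,U_f(c/s)e$. Hence $G$ is transitive on isotropic lines, and $G=O(W)$.

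Even unimodular lattices are maximal among even lattices, so those spanning $W$ form one $O(W)$-orbit \cite[91:2]{OM}. The lemma follows, because $\omega$ and $h(\ZZ_\ell^*)$ preserve $M_0$.
\end{proof}

The third fact is Witt's theorem over a local ring, applied to the quadratic form $(x,x)/2$.

\begin{thm}[Kneser \cite{Kne}; see also \cite{First}]\label{witt}
Let $M$ and $M'$ be isometric even unimodular $\Zp$-lattices. Every isometry from a primitive sublattice of $M$ onto a primitive sublattice of $M'$ extends to an isometry $M\to M'$.
\end{thm}

\section{Removing the twist}\label{removing}

Fix a prime $p$. If both Brauer classes of a kernel have order $p^s$, then Lemma \ref{rules}(1) removes the twist at the cost of a factor $p^{2s}$. In this section we reduce the cost to $p^s$, or to $2^{s+1}$ in the exceptional case.

\begin{defi}
Let $s\geqslant0$. An element $\gamma\in C(S,S')$ has {\it level at most $s$} (at $p$) if $\gamma\in\Zp\cdot\tau(\E)$ for some kernel $\E$ of type $(\alpha,\alpha')$ with $p^s\alpha=0$ and $p^s\alpha'=0$.
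\end{defi}

By (\ref{integral}), an element of level $0$ lies in $C_{\Zp}(S,S')$.

\begin{lem}\label{compose}
If $\gamma\in C(S,S')$ and $\delta\in C(S',S'')$ have level at most $s$, then so does $p^s\delta\gamma$.
\end{lem}

\begin{proof}
The Brauer classes of the two kernels on $S'$ differ by a class killed by $p^s$. Make them equal by Lemma \ref{rules}(1), and then apply Lemma \ref{rules}(2).
\end{proof}

\begin{lem}\label{rank}
Let $\E$ be a locally free sheaf of rank $r>0$ and of type $(\alpha_B,\alpha_{B'})$. Then $r\alpha_B=0$ and $r\alpha_{B'}=0$. For all $t\in T(S)$ and $t'\in T(S')$ we have
$$\bigl(\tau(\E)_*t,\,t'\bigr)\equiv r\,(B,t)(B',t')\pmod\ZZ.$$
\end{lem}

\begin{proof}
By its construction, the twisted Chern character $\exp(B'-B)\ch(\E)$ is the Chern character of a topological complex vector bundle $F$; see \cite[Prop. 1.2]{HS1} and \cite[\S3]{HS2}. Thus $c_1(F)=r(B'-B)+\ch_1(\E)$ is integral. The class $\ch_1(\E)$ is a sum of rational divisor classes on $S$ and $S'$, and these are orthogonal to the transcendental lattices. This proves the first assertion.

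The K\"unneth component of type $(2,2)$ of $\ch_2(F)=c_1(F)^2/2-c_2(F)$ is integral. On the other hand,
$$\ch_2(F)=\ch_2(\E)+(B'-B)\ch_1(\E)+\tfrac r2(B'-B)^2.$$
Pairing the three terms on the right with $t\otimes t'$ gives $(\tau(\E)_*t,t')$, $0$ and $-r(B,t)(B',t')$ respectively.
\end{proof}

The next lemma is the classical computation of the Dynkin indices of exterior and symmetric powers.

\begin{lem}\label{powers}
Let $\E$ be locally free of rank $r\geqslant2$ and of type $(\alpha,\alpha')$, and let $j\geqslant 1$. Then $\wedge^j\E$ and $\Sym^j\E$ have type $(j\alpha,j\alpha')$, and
$$\tau(\wedge^j\E)=\binom{r-2}{j-1}\tau(\E),\qquad\tau(\Sym^j\E)=\binom{r+j}{j-1}\tau(\E).$$
\end{lem}

\begin{proof}
Pull-back to the Brauer--Severi variety $\mathbb P(\E)$ is injective on rational Chow groups. There $\E$ becomes the tensor product of an untwisted bundle and a twisted line bundle. So the splitting principle applies. With Chern roots $x_1,\dots,x_r$ we get
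\begin{align*}
\sum_j\ch(\wedge^j\E)z^j&=\prod_i(1+ze^{x_i})\\
&=(1+z)^r\exp\Bigl(\frac z{1+z}\ch_1(\E)+\frac z{(1+z)^2}\ch_2(\E)+\cdots\Bigr).
\end{align*}
Since $\ch_1(\E)^2$ is decomposable, $\sum_j\tau(\wedge^j\E)z^j=z(1+z)^{r-2}\tau(\E)$. The same computation with $\prod_i(1-ze^{x_i})^{-1}$ gives $\sum_j\tau(\Sym^j\E)z^j=z(1-z)^{-r-2}\tau(\E)$.
\end{proof}

\begin{prop}\label{untwist}
Let $\gamma\in C(S,S')$ have level at most $s$, where $s\geqslant1$. Then $p\gamma$ has level at most $s-1$ in each of the following cases:
\begin{enumerate}
\item $p$ is odd;
\item $p=2$ and $s\geqslant2$;
\item $p=2$, $s=1$, and $(\gamma_*t,t')\in\ZZ_{(2)}$ for all $t\in T(S)$, $t'\in T(S')$.
\end{enumerate}
If $p=2$ and $s=1$, then $4\gamma$ always has level $0$.
\end{prop}

\begin{proof}
Write $\gamma=u\,\tau(\E)$, where $u\in\Zp$ and the type $(\alpha_B,\alpha_{B'})$ of $\E$ is killed by $p^s$. The last assertion follows from Lemma \ref{rules}(1). By Lemma \ref{rules}(3) we may assume that $\E$ is locally free of rank $r>0$. If its type is killed by $p^{s-1}$, there is nothing to prove. Otherwise $p^s$ divides $r$, by Lemma \ref{rank}. In view of Lemma \ref{powers}, it suffices that one of the integers
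$$\binom{r-2}{p-1}=\frac{(r-2)\cdots(r-p)}{(p-1)!},\qquad\binom{r+p}{p-1}=\frac{(r+2)\cdots(r+p)}{(p-1)!}$$
has $p$-adic valuation $1$. Their valuations are $v_p(r-p)$ and $v_p(r+p)$, and both are positive. If $p$ is odd, one of them equals $1$, since $p^2$ does not divide $2p$. If $p=2$ and $4\mid r$, both equal $1$. This proves (1), (2), and the case $4\mid r$ of (3).

It remains to prove (3) when $r\equiv2\pmod4$. If one of the two Brauer classes is zero, Lemma \ref{rules}(1) shows that $2\gamma$ has level $0$. If both are nonzero, choose $t,t'$ such that $(B,t)$ and $(B',t')$ lie in $\frac12+\ZZ$. By Lemma \ref{rank} we have $(\tau(\E)_*t,t')\in\frac12+\ZZ$. The hypothesis of (3) then forces $u\in2\ZZ_{(2)}$. Hence $2\gamma$ is a $\ZZ_{(2)}$-multiple of $4\tau(\E)$, which has level $0$.
\end{proof}

\section{The twisted Torelli theorem with coefficients}\label{coefficients}

Theorem \ref{torelli} requires the two Mukai lattices to agree at every prime. We show that if they agree outside a set of primes, a kernel still exists at the cost of powers of those primes alone. For untwisted surfaces this is related to the prime-to-$p$ derived isogenies of \cite{BY,LZ}. Here we must also carry a prescribed Brauer class along the chain of equivalences.

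\begin{prop}\label{transport}
Let $R\subset\QQ$ be a subring. Let $g\colon\tH(S,\QQ)\to\tH(S',\QQ)$ be a Hodge isometry which maps $M(S,B)\otimes R$ onto $M(S',B')\otimes R$. Then there exist integers $u,d$ which are invertible in $R$, an orthogonal lift $\gamma$ of $g|_{T(S)_\QQ}$, and a kernel $\E$ of type $(\alpha_B,u\alpha_{B'})$ such that $\tau(\E)=d\gamma$.
\end{prop}

\begin{proof}
The isometry $(r,c,s)\mapsto(r,-c,s)$ reverses the orientation and maps $M(S',B')$ to $M(S',-B')$. Composing $g$ with it only changes the signs of $u$ and $d$ in the conclusion. So we may assume that $g$ preserves the orientation. Put
$$W=\tH(S',\QQ),\qquad H=H^2(S',\QQ),\qquad M_0=\tH(S',\ZZ).$$
We use the notation $e,f,U_e,U_f,h$ of Section \ref{lattices} for $W$ and its completions. A prime in a subscript of a lattice denotes completion.

\smallskip
{\it Step 1: models.} A {\it model} of an even unimodular lattice $N\subset W$ is a triple $(X,A,j)$, where $X$ is a $K3$ surface, $A\in H^2(X,\QQ)$, and $j\colon\tH(X,\QQ)\to W$ is an orientation preserving Hodge isometry with $jM(X,A)=N$.

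We say that a model $(X_1,A_1,j_1)$ is {\it linked} to a model $(X_2,A_2,j_2)$, possibly of another lattice, if there is a kernel $\E$ of type $(\alpha_{A_1},\alpha_{A_2})$ with $\tau(\E)=d\gamma$, where $d\in\ZZ\cap R^*$ and $\gamma$ is an orthogonal lift of $j_2^{-1}j_1|_{T(X_1)_\QQ}$. This relation is transitive by Lemma \ref{rules}(2). Any two models of the same lattice are linked by Theorem \ref{torelli}.

\smallskip
{\it Step 2: one transvection.} Let $\ell$ be a prime which is invertible in $R$. Let $N_1,N_2$ be even unimodular lattices spanning $W$ which agree at all primes $q\neq\ell$. Suppose that $N_{2,\ell}$ is the image of $N_{1,\ell}$ under $U_e(x)$ or $U_f(x)$, for some $x\in H\otimes\QQ_\ell$. We claim that $N_1$ and $N_2$ have linked models. By symmetry it suffices to treat $U_e(x)$.

Since $U_e(x)$ fixes $e$, the groups $N_1\cap\QQ e$ and $N_2\cap\QQ e$ coincide. Let $e_1$ be a generator, and let $f_1\in\QQ f$ satisfy $(e_1,f_1)=-1$. Since $U_e(x)$ acts trivially on $e^\perp$ modulo $e$, the groups $N_1\cap e^\perp$ and $N_2\cap e^\perp$ have the same image $\Lambda$ under the projection $e^\perp=H\oplus\QQ e\to H$.

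As $N_i$ is even and unimodular, it contains an isotropic vector $y_i$ with $(y_i,e_1)=-1$. The hyperbolic plane $\langle e_1,y_i\rangle$ splits off from $N_i$, and its orthogonal complement projects isometrically onto $\Lambda$. So $\Lambda$ is even and unimodular of signature $(3,19)$. By the surjectivity of the period map \cite[Ch. 7]{K3}, there is a $K3$ surface $X$ with a Hodge isometry $\eta\colon H^2(X,\ZZ)\to\Lambda$. It is projective, because $H$ contains a rational $(1,1)$-class of positive square. Define
$$j(r,c,s)=rf_1+\eta(c)+se_1.$$
Replacing $\eta$ by $-\eta$ if necessary, we may assume that $j$ preserves the orientation.

We can write $y_i=j(\exp(-A_i))$ with $A_i\in H^2(X,\QQ)$. The lattice $\exp(A_i)j^{-1}N_i$ contains $(1,0,0)$ and $(0,0,1)$, and their orthogonal complement in it is $H^2(X,\ZZ)$. Therefore $(X,A_i,j)$ is a model of $N_i$.

For $q\ne\ell$ the vector $y_1-y_2$ lies in $N_{1,q}\cap e^\perp$, so $A_2-A_1\in H^2(X,\ZZ_q)$. Hence the order of $\alpha_{A_2}-\alpha_{A_1}$ is a power of $\ell$. Lemma \ref{rules}(1), applied to $\OO_\Delta$, shows that the two models are linked.

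\smallskip
{\it Step 3: a chain of transvections.} The lattices $M=gM(S,B)$ and $M(S',B')=U_e(-B')M_0$ agree outside a finite set $\Sigma$ of primes invertible in $R$. By Lemma \ref{transvections}, for each $\ell\in\Sigma$ there is $k_\ell\in\{0,1\}$ such that $M_\ell$ lies in the $\Omega_\ell$-orbit of $h(\ell^{k_\ell})M_{0,\ell}$. Put $u=\prod_{\ell\in\Sigma}\ell^{k_\ell}$. By (\ref{conj}),
$$M':=U_e(-B')\,h(u)M_0=h(u)\,M(S',uB').$$
The lattices $M$ and $M'$ agree outside $\Sigma$, and at each $\ell\in\Sigma$ they lie in the same $\Omega_\ell$-orbit.

Changing the completion of a lattice at one prime again defines a lattice in $W$. So we can pass from $M$ to $M'$ by finitely many changes of the kind treated in Step 2. It follows that every model of $M$ is linked to every model of $M'$. Now $(S,B,g)$ is a model of $M$. Since $u>0$, the triple $(S',uB',h(u))$ is a model of $M'$. As $h(u)$ is the identity on $T(S')_\QQ$, a link between these two models is the required kernel.
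\end{proof}

\begin{prop}\label{cyclic}
Let $\varphi\colon T(S)_\QQ\to T(S')_\QQ$ be a Hodge isometry and put $T_0=T(S)\cap\varphi^{-1}T(S')$. Suppose that the $p$-primary parts of $T(S)/T_0$ and $T(S')/\varphi(T_0)$ are cyclic of orders at most $p^s$. Then $\varphi$ has an orthogonal lift of level at most $s$ at $p$.
\end{prop}

\begin{proof}
Embed the two cyclic groups into $\QQ/\ZZ$. This gives Brauer classes $\alpha_B\in\Br(S)$ and $\alpha_{B'}\in\Br(S')$, killed by $p^s$, such that $\varphi$ maps $T(S,\alpha_B)\otimes\Zp$ onto $T(S',\alpha_{B'})\otimes\Zp$. These are primitive sublattices of $M(S,B)\otimes\Zp$ and $M(S',B')\otimes\Zp$. By Theorem \ref{witt}, $\varphi$ extends to an isometry $g$ between the latter two lattices. It is a Hodge isometry, since it maps $H^{2,0}(S)$ to $H^{2,0}(S')$. Apply Proposition \ref{transport} with $R=\Zp$.
\end{proof}

\section{Proof of the main results}\label{proofs}

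We treat the cyclic case first and then reduce the general case to it. The last two subsections deal with motives and with complex multiplication.

\subsection{The cyclic case}

\begin{proof}[Proof of Theorem \ref{partners}]
Write $T=T(S)$ and $T'=T(S')$, and let $Z$ act on $T_\QQ$ as $m\varphi$. Its transpose acts on $T'_\QQ$ as $m\varphi^{-1}$. Since $Z$ is integral, $m\varphi(T)\subset T'$ and $m\varphi^{-1}(T')\subset T$. Hence $m^2T\subset T$, so $m$ is an integer. Then $mT\subset T_0$ and $mT'\subset\varphi(T_0)$, so $a$ and $b$ divide $m$.

Fix a prime $p$ and put $s=\max(v_p(a),v_p(b))$. Then $s\leqslant v_p(m)$. By Proposition \ref{cyclic}, $\varphi$ has a lift $\gamma$ of level at most $s$. If $s=0$, then $\gamma$ already has level $0$. If $s>0$, repeated use of Proposition \ref{untwist} shows that $p^{s-1}\gamma$ has level at most $1$. One more application shows that $p^s\gamma$ has level $0$ when $p$ is odd, and that $2^{s+1}\gamma$ has level $0$ when $p=2$.

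Suppose that $p=2$ and $v_2(a)\neq v_2(b)$. For $t\in T$ and $t'\in T'$, both $a(\varphi t,t')$ and $b(\varphi t,t')$ are integers. Hence $2^{s-1}(\varphi t,t')\in\ZZ_{(2)}$, and Proposition \ref{untwist}(3) shows that $2^s\gamma$ has level $0$.

By Lemma \ref{saturation}, the class $2Z$ is therefore $\Zp$-algebraic for every $p$. The same holds for $Z$ unless $v_2(a)=v_2(b)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{IHC}]
Outside degree $4$, integral Hodge classes on $S\times S'$ are $\ZZ$-algebraic by the K\"unneth formula and the Lefschetz theorem on $(1,1)$-classes.

The equivalence induces a Hodge isometry of twisted Mukai lattices \cite{HS1}, and hence a Hodge isometry $\varphi\colon T(S,\alpha)\to T(S',\alpha')$. So Theorem \ref{partners} applies, with $a\mid\ord(\alpha)$ and $b\mid\ord(\alpha')$. By the hypothesis on endomorphisms, every integral Hodge class of degree $4$ acts on $T(S)_\QQ$ as $m\varphi$, and we saw that $m\in\ZZ$. Classes with $m=0$ are $\ZZ$-algebraic by Lemma \ref{saturation}. Thus the quotient of the integral Hodge classes by the $\ZZ$-algebraic ones is cyclic. By Theorem \ref{partners} it is killed by $2$, and it vanishes if $a$ or $b$ is odd.
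\end{proof}

\subsection{Reduction to the cyclic case}

\begin{proof}[Proof of Theorem \ref{main}]
Use $\varphi$ to identify the two rational Hodge structures, so that $\Lambda=H^2(S,\ZZ)$ and $\Lambda'=H^2(S',\ZZ)$ are lattices in one space. The class $nZ_\varphi$ is integral. Fix a prime $p$. By Lemma \ref{saturation}, it suffices to find an element of level $0$ at $p$ which acts on $T(S)_\QQ$ as $\epsilon(\varphi)n\varphi$.

Apply Lemma \ref{divisors} to $\Lambda_p$ and $\Lambda'_p$. The $p$-primary part of $G_\varphi$ is $\bigoplus_{i=1}^k\ZZ/p^{s_i}$, so that
$$v:=v_p(n)=s_1+\dots+s_k.$$
If $k=0$, Proposition \ref{cyclic} with $s=0$ gives the required element. Assume that $k\geqslant1$.

Put $\Lambda^{(0)}=\Lambda$ and $\Lambda^{(k)}=\Lambda'$. For $0<i<k$ let $\Lambda^{(i)}$ be the lattice which agrees with $\Lambda$ away from $p$ and whose completion at $p$ is
$$P'_1\oplus\dots\oplus P'_i\oplus P_{i+1}\oplus\dots\oplus P_k\oplus L.$$
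These lattices are even and unimodular. By the surjectivity of the period map, $\Lambda^{(i)}=H^2(S_i,\ZZ)$ for projective $K3$ surfaces $S=S_0,S_1,\dots,S_k=S'$, and $T(S_i)=\Lambda^{(i)}\cap T(S)_\QQ$.

The quotients of $T(S_{i-1})$ and $T(S_i)$ by their intersection embed into the corresponding quotients of $\Lambda^{(i-1)}$ and $\Lambda^{(i)}$. So their $p$-primary parts are cyclic of orders at most $p^{s_i}$. By Proposition \ref{cyclic}, the identity map $T(S_{i-1})_\QQ\to T(S_i)_\QQ$ has a lift $\gamma_i$ of level at most $s_i$.

We claim that
$$\delta_i=p^{s_1+\dots+s_{i-1}}\,\gamma_i\cdots\gamma_1\in C(S,S_i)$$
has level at most $s_i$. This holds for $i=1$. Suppose that it holds for some $i<k$. Since $s_i\geqslant s_{i+1}\geqslant1$, parts (1) and (2) of Proposition \ref{untwist} show that $p^{s_i-s_{i+1}}\delta_i$ has level at most $s_{i+1}$. By Lemma \ref{compose}, so does
$$p^{s_{i+1}}\gamma_{i+1}\cdot p^{s_i-s_{i+1}}\delta_i=\delta_{i+1}.$$
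This proves the claim.

In the same way, $\delta=p^{s_k-1}\delta_k$ has level at most $1$. It acts on $T(S)_\QQ$ as $p^{v-1}\varphi$. We apply Proposition \ref{untwist} one last time.

If $p$ is odd, then $p\delta$ has level $0$. If $p=2$ and $k\geqslant2$, then $v-1\geqslant s_1$, so $2^{v-1}\Lambda_2\subset\Lambda'_2$. The hypothesis of part (3) is then satisfied, and $2\delta$ has level $0$. If $p=2$ and $k=1$, then $\epsilon(\varphi)=2$ and $4\delta$ has level $0$. In each case a $\Zp$-multiple of the element found acts as $\epsilon(\varphi)n\varphi$.
\end{proof}

\begin{example}
The degree is not a lower bound in general. Let $p$ be odd, let $x,y$ be a basis of a primitive totally isotropic sublattice of $H^2(S,\ZZ)$, and suppose that $x\in\NS(S)$. The isometry
$$\varphi(z)=z+\frac{(z,y)x-(z,x)y}p$$
transports the period of $S$ to the period of a $K3$ surface $S'$, and $G_\varphi\cong(\ZZ/p)^2$. The class $x=\varphi(x)$ is algebraic on both surfaces, so the two quotients in Theorem \ref{partners} have orders dividing $p$. Hence $pZ_\varphi$ is $\ZZ$-algebraic, while the degree is $p^2$. We do not know whether this remains true when the hypothesis $x\in\NS(S)$ is dropped.
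\end{example}

\subsection{Chow motives}

\begin{proof}[Proof of Theorem \ref{motives}]
Extend $\varphi$ by the identity on $H^0$ and $H^4$, and apply Proposition \ref{transport} with $B=B'=0$. By (\ref{integral}), the resulting orthogonal lift $\gamma$ lies in $C_R(S,S')$. Lemma \ref{saturation} gives a representative $\Gamma=\pi'\Gamma\pi$ of $\gamma$, with coefficients in $R$ and with class $Z_\varphi$.

The correspondence $\Xi=\Gamma^t\Gamma-\pi$ satisfies $\Xi=\pi\Xi\pi$. Its image in $\CH^2(S\times S)_\QQ$ is decomposable, because $\gamma^t\gamma=1$. Composition with $\pi$ on both sides kills all cycles $x\times S$ and $S\times x$, and it fixes the cycles $D\times D'$. So the image of $\Xi$ comes from $\NS(S)\otimes\NS(S)\otimes\QQ$, which injects into cohomology. As $\varphi$ is an isometry, $\Xi$ is homologically trivial. Hence $\Xi$ is a torsion element.

For a smooth projective complex variety $Y$, the torsion subgroup of $\CH^2(Y)$ embeds into $H^3(Y,\QQ/\ZZ)$, by the theorem of Merkurjev and Suslin \cite[\S18]{MS}; see also \cite{CSS}. For $Y=S\times S$ this group vanishes. Therefore $\Gamma^t\Gamma=\pi$ in $\CH^2(S\times S)\otimes R$, and likewise $\Gamma\Gamma^t=\pi'$. It follows that
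$$\Gamma+o\times S'+S\times o'$$
is an isomorphism of Chow motives with coefficients in $R$, whose inverse is its transpose. It induces $\varphi$ on $H^2$.
\end{proof}

\subsection{Complex multiplication}

\begin{proof}[Proof of Corollary \ref{CM}]
Only degree $4$ needs an argument. Fix a prime $p\nmid6D$ and put $O_{(p)}=O\otimes\Zp$. The adjoint of $x\in K$ with respect to the intersection form is $\bar x$ \cite{Zar}. So an integral Hodge class acts on $T(S)_\QQ$ by an element of $O$. The elements $\gamma_*$ with $\gamma\in C_{\Zp}(S,S)$ form a $\Zp$-subalgebra $A\subset O_{(p)}$. By Lemma \ref{saturation} it suffices to prove that $A=O_{(p)}$.

Let $y\in O_{(p)}$ satisfy $\bar y=-y$, and suppose that $1+y$ is a unit. Then $z=(1-y)/(1+y)$ is a Hodge isometry of $T(S)\otimes\Zp$. By Proposition \ref{cyclic} with $s=0$, we have $z\in A$. Hence $(1+y)^{-1}=(1+z)/2$ lies in $A$. Since $O_{(p)}$ is integral over $A$, this element is a unit of $A$. Thus $y\in A$.

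As $p\nmid D$, the order $O$ is maximal at $p$ and $p$ is unramified in $K$. So $O/pO$ is a product of \'etale quadratic algebras $\FF_q\oplus\FF_q\theta$, one for each prime above $p$ of the maximal real subfield of $K$. In each factor, conjugation fixes $\FF_q$, and we have $\bar\theta=-\theta$ and $\theta^2\in\FF_q^*$.

Fix one factor. For $c\in\FF_q$, the element equal to $c\theta$ in this factor and to $0$ in the others lifts to some $y\in O_{(p)}$ with $\bar y=-y$. The element $1+y$ is a unit unless $c^2\theta^2=1$. So the image of $A$ contains $c\theta$ for at least $q-2$ values of $c$. Since $q\geqslant5$, we have $q-2>q/2$, and these values generate the additive group of $\FF_q$. The image of $A$ therefore contains $\FF_q\theta$, and also $\FF_q\theta\cdot\theta=\FF_q$. Hence $A$ surjects onto $O/pO$, and Nakayama's lemma gives $A=O_{(p)}$.
\end{proof}

\begin{thebibliography}{99}

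\bibitem{BY} D. Bragg, Z. Yang, {\it Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic}, Algebra Number Theory 17 (2023); arXiv:2102.01193.

\bibitem{Bus} N. Buskin, {\it Every rational Hodge isometry between two K3 surfaces is algebraic}, J. Reine Angew. Math. 755 (2019), 127--150.

\bibitem{CSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, C. Soul\'e, {\it Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. 50 (1983), 763--801.

\bibitem{dJ} A. J. de Jong, {\it The period-index problem for the Brauer group of an algebraic surface}, Duke Math. J. 123 (2004), 71--94.

\bibitem{Eich} M. Eichler, {\it Quadratische Formen und orthogonale Gruppen}, Springer, 1952.

\bibitem{EGS} P. Engel, O. de Gaay Fortman, S. Schreieder, {\it Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem{First} U. First, {\it Witt's extension theorem for quadratic spaces over semiperfect rings}, J. Pure Appl. Algebra 219 (2015), 5673--5696.

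\bibitem{FF} S. Floccari, L. Fu, {\it The hyper-Kummer construction}, arXiv:2607.07528.

\bibitem{FV} L. Fu, C. Vial, {\it A motivic global Torelli theorem for isogenous K3 surfaces}, Adv. Math. 383 (2021); arXiv:1907.10868.

\bibitem{K3} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Huy} D. Huybrechts, {\it Motives of isogenous K3 surfaces}, Comment. Math. Helv. 94 (2019), 445--458.

\bibitem{HS1} D. Huybrechts, P. Stellari, {\it Equivalences of twisted K3 surfaces}, Math. Ann. 332 (2005), 901--936.

\bibitem{HS2} D. Huybrechts, P. Stellari, {\it Proof of C\u{a}ld\u{a}raru's conjecture}, Adv. Stud. Pure Math. 45 (2006), 31--42.

\bibitem{Kne} M. Kneser, {\it Witts Satz f\"ur quadratische Formen \"uber lokalen Ringen}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1972), 195--203.

\bibitem{LZ} Z. Li, H. Zou, {\it Derived isogenies and isogenies for abelian surfaces}, arXiv:2108.08710.

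\bibitem{Mar} E. Markman, {\it Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$ type are algebraic}, Compos. Math. 160 (2024), 1261--1303.

\bibitem{MS} A. Merkurjev, A. Suslin, {\it $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Math. USSR Izv. 21 (1983), 307--340.

\bibitem{Muk} S. Mukai, {\it On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

\bibitem{Nik} V. Nikulin, {\it On correspondences between K3 surfaces}, Math. USSR Izv. 30 (1988), 375--383.

\bibitem{OM} O. T. O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.

\bibitem{OAI} OpenAI, {\it The rational Hodge conjecture for products of K3 surfaces}, preprint, October 2026, github.com/openai/math.

\bibitem{PS} I. Piatetski-Shapiro, I. Shafarevich, {\it A Torelli theorem for algebraic surfaces of type K3}, Math. USSR Izv. 5 (1971), 547--588.

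\bibitem{Shaf} I. Shafarevich, {\it Le th\'eor\`eme de Torelli pour les surfaces alg\'ebriques de type K3}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 413--417.

\bibitem{Var} M. Varesco, {\it Hodge similarities, algebraic classes, and Kuga--Satake varieties}, arXiv:2304.02519.

\bibitem{Yos} K. Yoshioka, {\it Moduli spaces of twisted sheaves on a projective variety}, Adv. Stud. Pure Math. 45 (2006), 1--30.

\bibitem{Zar} Yu. Zarhin, {\it Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983), 193--220.

\end{thebibliography}
\end{document}
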